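\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\X}{\mathbb{X}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Sg}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CA}{\mathfrak{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dep}{\mathsf{depth}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}
\title{Particle Displacement in Conservative\\ Cellular Automata on Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
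\maketitle

\begin{abstract}
A \emph{displacement rule} for a particle-conserving cellular automaton (CA) is a local rule which realizes the CA by moving its particles. We show that such rules always exist over amenable groups and over free groups, but that a four-state CA over the product of two free groups has none. If particles may be split, then a rule exists over every group, with jumps of at most three times the radius of the CA. The factor three is optimal on $\Z^D$ for every $D\geq2$.
\end{abstract}

Let $\X$ be a discrete group with identity $e$, let $\A$ be a finite set, and put $\Omega=\A^\X$. For $\ba\in\Omega$ and $x\in\X$, write $\ba x$ for $\ba$ as seen from $x$, so that $(\ba x)_y=a_{xy}$. This is a right action of $\X$. A function on $\Omega$ is {\bf local} if it depends on finitely many coordinates. Fix a finite symmetric set $\B\ni e$, and let $\B^{(k)}$ be the set of products of $k$ elements of $\B$. A {\bf cellular automaton} with neighbourhood $\B$ is a shift-commuting map $\CA:\Omega\to\Omega$ such that $\CA(\ba)_e$ depends only on $\ba|_\B$.

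Let $\phi:\A\to[0,\infty)$ vanish at some state $o$. A site $x$ is {\bf occupied} in $\ba$ if $\phi(a_x)>0$, and $\ba$ is {\bf finite} if it has finitely many occupied sites. The masses at the origin before and after one step are
\[
p(\ba)=\phi(a_e),\qquad p'(\ba)=\phi(\CA(\ba)_e).
\]
We say that $\CA$ {\bf conserves} $\phi$ if
\begin{equation}\label{cons}
\sum_{x\in\X}p'(\ba x)=\sum_{x\in\X}p(\ba x)\qquad\text{for every finite }\ba .
\end{equation}
If $\phi$ also takes values in $\N=\{0,1,2,\dots\}$, then $\CA$ is a {\bf particle-preserving} CA (PPCA).

\begin{example}\label{226}
For a binary sequence $(z_i)_{i\in\Z}$ put $w_i=(z_{i+1}-z_{i-1})(z_{i+1}-z_i)$. This is $1$ if $z_{i-1}z_iz_{i+1}$ reads $001$ or $110$, and is $0$ otherwise. We have
\[
z_{i-1}z_{i+1}+w_i=z_{i+1}+z_{i-1}z_i-z_iz_{i+1},
\]
so $\sum_i(z_{i-1}z_{i+1}+w_i)=\sum_iz_i$ for finite $z$. The left side is the elementary CA number 226. In \S\ref{S:lower} we will deposit its two terms in different places.
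\end{example}

A {\bf transport} from a function $f$ to a function $f'$ is a family $(d_g)_{g\in\X}$ of nonnegative local functions, all but finitely many of them zero, such that
\[
\sum_g d_g(\ba)=f(\ba)\quad\text{and}\quad\sum_g d_g(\ba g^{-1})=f'(\ba)\qquad\text{for all }\ba\in\Omega.
\]
Thus $d_g(\ba x)$ is the mass which jumps from $x$ to $xg$. The transport has {\bf speed} at most $k$ if $d_g=0$ for $g\notin\B^{(k)}$. A {\bf particle displacement rule} (PDR) for a PPCA is an integer-valued transport from $p$ to $p'$. It is {\bf strict} if it has speed at most $1$ and each $d_g$ depends only on $\B^{(2)}$. Strict rules are the ones defined by Pivato \cite{Pivato}. Any PDR becomes strict when $\B$ is sufficiently enlarged.

Signed local currents go back to Hattori and Takesue \cite{HT}; the difficulty is to make them nonnegative. Pivato \cite{Pivato} proved that every PPCA has a strict PDR when $\X=\Z$ and $\B$ is an interval. He raised the problem for arbitrary $\X$, and in particular for higher-dimensional lattices. A one-dimensional representation was found independently by Fuk\'s \cite{Fuks}; see also \cite{MBG,Redeker}. Kari and Taati \cite{KT} constructed PDRs on $\Z^2$.

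After some preparation in \S\ref{S:inter}, we show in \S\ref{S:three} that over \emph{every} group there is a real-valued transport from $p$ to $p'$ of speed at most $3$ (Theorem~\ref{three}). In \S\ref{S:lower} we show that $3$ is optimal on $\Z^D$ for all $D\geq2$, so that strict PDRs need not exist there. The remaining sections concern whole particles. In \S\ref{S:amen} we obtain PDRs over all amenable groups (Theorem~\ref{amen}), using a recent theorem of Glasner and Liu \cite{GL}. In \S\ref{S:free} we extend Pivato's theorem, with the same radii, to free groups (Theorem~\ref{free}), and prove that PDRs over these groups are partly rigid. In \S\ref{S:none} this rigidity yields a negative answer for general groups: over any group containing $\F_2\times\F_2$, some PPCA has no PDR at all (Theorem~\ref{none}).

\section{Transports and Interactions}\label{S:inter}

Transports can be added and reversed. They can also be composed, by forwarding the mass that arrives at a site in proportion to the amounts that leave it. The speed of the composite is at most the sum of the speeds. Integer transports have an integer composite. Indeed, number the particles at each site, and list departures and arrivals in a fixed order of the finitely many jumps. An integer transport then becomes a locally determined, shift-equivariant bijection of numbered particles, and such bijections compose.

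If $T$ is a set of occupied sites of $\ba$, let $\ba^T$ be obtained by writing $o$ at every occupied site outside $T$. For finite $S\subset\X$, let $\Omega_S$ be the set of configurations in which all of $S$ is occupied. Define the {\bf interaction}
\[
c_S(\ba)=\sum_{T\subset S}(-1)^{|S\setminus T|}\,p'(\ba^T)\quad\text{for }\ba\in\Omega_S,\qquad c_S=0\ \text{ off }\Omega_S .
\]

\begin{lemma}\label{inter}
Suppose $\CA$ conserves $\phi$.
\begin{enumerate}
\item Each $c_S$ is local, and is zero unless $\emptyset\neq S\subset\B$. For a finite set $T$ of occupied sites, $p'(\ba^T)=\sum_{S\subset T}c_S(\ba)$. In particular, $p'=\sum_Sc_S$.
\item The sum $\sum_{y\in\X}c_{y^{-1}S}(\ba y)$ equals $\phi(a_x)$ if $S=\{x\}$, and equals $0$ if $|S|\geq2$.
\item $p(\ba)\leq\sum_{b\in\B}p'(\ba b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Part 1:} By (\ref{cons}), $p'(\ba^\emptyset)=0$. If $x\in S\setminus\B$, the terms for $T\not\ni x$ and $T\cup\{x\}$ cancel. The rest is M\"obius inversion.

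{\bf Part 2:} We may assume $\ba\in\Omega_S$. Since $(\ba y)^{y^{-1}T}=\ba^Ty$, equation (\ref{cons}) turns the sum into $\sum_{T\subset S}(-1)^{|S\setminus T|}\sum_{x\in T}\phi(a_x)$, which has the stated value.

{\bf Part 3:} By locality we may assume $\ba$ is finite. Writing $o$ at $e$ lowers the total mass of the image by $p(\ba)$, and changes the image only on $\B$.
\end{proof}

\section{Transport at Speed Three}\label{S:three}

\begin{thm}\label{three}
Let $\X$ be any group, and let $\CA$ conserve $\phi:\A\to[0,\infty)$. Then there is a transport from $p$ to $p'$ of speed at most $3$.
\end{thm}

We first find a signed flow of speed $1$ whose negative part is tiny, and then remove that part. Two formulas below come from the theory of set functions: $J^0$ is a Shapley value \cite{Shapley}, and (\ref{lovasz}) is a Lov\'asz extension \cite{Lovasz}.

\begin{proof}
A {\bf current} is a family $(J_b)_{b\in\B}$ of real local functions, with $J_b=0$ off $\Omega_{\{b\}}$, such that the numbers $J_{x\to y}=J_{y^{-1}x}(\ba y)$ always satisfy
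\[
\sum_yJ_{x\to y}=p(\ba x),\qquad\sum_xJ_{x\to y}=p'(\ba y).
\]
Here $J_{x\to y}=0$ if $x\notin y\B$. By Lemma~\ref{inter}, $J^0_b=\sum_{S\ni b}c_S/|S|$ is a current.

\head{Claim 1:} {\sl For each $\epsilon>0$ there is a current with $J_b>-\epsilon$ for all $b$.}
\smallskip

Suppose not. The currents form an affine subspace of $\bigoplus_bC(\Omega_{\{b\}})$ which misses the open convex set $\{J>-\epsilon\}$. The Hahn--Banach theorem gives a continuous linear functional which is bounded below on this set, and is a negative constant on the currents. Being bounded below, it is a positive functional. So there are nonnegative Radon measures $\mu_b$, carried by $\Omega_{\{b\}}$, such that $\sum_b\int J_b\,d\mu_b$ has the same negative value for all currents $J$.

For $\emptyset\neq S\subset\B$, define measures on $\Omega_S$ by
\[
\mu_S=\bigwedge_{b\in S}\mu_b,\qquad
\nu_S=\frac1{|S|}\sum_{b\in S}\mu_b-\mu_S=\bigvee_{b'\in S}\ \frac1{|S|}\sum_{b\in S}(\mu_b-\mu_{b'}).
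\]
Taking $J=J^0$ gives
\begin{equation}\label{neg}
\sum_S\int c_S\,d\mu_S+\sum_S\int c_S\,d\nu_S<0 .
\end{equation}
We show that the first sum is nonnegative and the second is zero.

Let $h_b$ be the density of $\mu_b$ with respect to $\lambda=\sum_b\mu_b$, chosen to vanish off $\Omega_{\{b\}}$. By Lemma~\ref{inter},
\begin{equation}\label{lovasz}
\sum_Sc_S(\ba)\min_{b\in S}h_b(\ba)=\int_0^\infty p'\bigl(\ba^{\{b\,:\,h_b(\ba)>\tau\}}\bigr)\,d\tau\ \geq\ 0 .
\end{equation}
The first sum in (\ref{neg}) is the $\lambda$-integral of (\ref{lovasz}).

Next let $Y_S=\{y:S\subset y\B\}$, a finite set containing $e$. Take $y\in Y_S$, sites $b,b'\in S$, and a local function $h$ vanishing off $\Omega_S$. For every $x$, add $h(\ba x)$ to the flows $xb\to x$ and $xb'\to xy$, and subtract it from the flows $xb'\to x$ and $xb\to xy$. This takes currents to currents, so
\[
\int h(\ba)\,d(\mu_b-\mu_{b'})(\ba)=\int h(\ba y^{-1})\,d(\mu_{y^{-1}b}-\mu_{y^{-1}b'})(\ba).
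\]
Since $\nu_S$ is built from such differences, the homeomorphism $\ba\mapsto\ba y$ from $\Omega_S$ to $\Omega_{y^{-1}S}$ carries $\nu_S$ to $\nu_{y^{-1}S}$. The map $(S,y)\mapsto(y^{-1}S,y^{-1})$ permutes the pairs with $y\in Y_S$ and preserves $|Y_S|$. Therefore
\begin{align*}
\sum_S\int c_S\,d\nu_S
&=\sum_S\frac1{|Y_S|}\sum_{y\in Y_S}\int c_{y^{-1}S}\,d\nu_{y^{-1}S}\\
&=\sum_S\frac1{|Y_S|}\int\sum_{y\in \X}c_{y^{-1}S}(\ba y)\,d\nu_S(\ba).
\end{align*}
The last integrand vanishes if $|S|\geq2$, and $\nu_S=0$ if $|S|=1$. This contradicts (\ref{neg}), and proves Claim 1.

\medskip
Choose $\epsilon$ so that $\epsilon|\B|^2$ is below every positive value of $\phi$, and take $J$ from Claim 1. Fix $\ba$, split $J=J^+-J^-$ into positive and negative parts, and put $P_y=\sum_xJ^+_{x\to y}$ and $N_y=\sum_xJ^-_{x\to y}$. Then $P_y-N_y=p'(\ba y)\geq0$ and $N_y\leq\epsilon|\B|$. Ignoring sites with $P_y=0$, where $N_y=0$ too, set
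\[
L_{x\to x'}=\sum_y\frac{J^+_{x\to y}\,J^-_{x'\to y}}{P_y},\qquad
K_{x\to y}=J^+_{x\to y}\Bigl(1-\frac{N_y}{P_y}\Bigr).
\]
The amount $\ell_x=\sum_{x'}L_{x\to x'}=\sum_yJ^+_{x\to y}N_y/P_y$ is at most $\epsilon|\B|^2$, and is zero if $x$ is unoccupied. Hence $\ell_x\leq p(\ba x)$. So each $x$ can send $L_{x\to x'}$ to each $x'$ and keep the rest, which is a transport of speed at most $2$. Afterwards $x$ holds
\[
p(\ba x)-\ell_x+\sum_yJ^-_{x\to y}=\sum_yJ^+_{x\to y}-\ell_x=\sum_yK_{x\to y}.
\]
Now apply $K$. It has speed at most $1$, and delivers $P_y-N_y=p'(\ba y)$ to each $y$.
\end{proof}

\section{Lower Bounds on Speed}\label{S:lower}

\begin{prop}\label{lower}
Let $\X=\Z^D$ with $D\geq2$.
\begin{enumerate}
\item For each $r\geq1$ there is a PPCA with $\B=[-r,r]^D$ such that every transport from $p$ to $p'$ uses a jump $g$ with $\|g\|_\infty\geq3r$.
\item For a suitable (nonconvex) neighbourhood $\B$, there is a PPCA with no PDR of speed less than $D$.
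\end{enumerate}
\end{prop}

Thus the constant in Theorem~\ref{three} cannot be lowered, and no universal constant can replace it if the transport must be integer-valued.

\begin{proof}
It suffices to work over an alphabet $\A_0$ with masses in $\{0,1\}$, and to give a function $q:\A_0^\X\to\N$ which depends only on $\B$ and satisfies (\ref{cons}) in place of $p'$. To see this, write $\B=\{b_1,\dots,b_n\}$ and add new states $[1],\dots,[n]$ with $\phi[k]=k$. Let $\bar\ba$ be $\ba$ with the new states replaced by $o$, and put
\[
p'(\ba)=q(\bar\ba)+\#\{i: a_{b_i}=[k]\text{ for some }k\geq i\}.
\]
This extends $q$ and satisfies (\ref{cons}). Erasing everything outside $\B$ shows that $q(\bar\ba)$ is at most the number of occupied sites of $\bar\ba$ in $\B$, so $p'\leq n$. Thus $\CA(\ba)_e=[p'(\ba)]$, with $[0]=o$, defines a PPCA. Its transports restrict to transports from $p$ to $q$.

\head{Part 1:} We may take $D=2$ and $r=1$. For the general case, run the rule on each coset of $r\Z^2\times\{0\}$ and consider configurations supported in that subgroup.

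Let $\A_0=\{o,\uparrow,\downarrow\}$, each arrow having mass $1$. For each $j\in\Z$ and each of the two alternating sign sequences $(\eta_i)$, define a binary sequence $z$. Put $z_i=1$ if the site $(i,j+\eta_i)$ holds $\uparrow$ and $\eta_i=1$, or holds $\downarrow$ and $\eta_i=-1$. Each arrow belongs to exactly one such sequence. In the notation of Example~\ref{226}, let each sequence deposit
\[
z_{i-1}z_{i+1}\ \text{ at }(i,\,j-2\eta_i)\qquad\text{and}\qquad w_i\ \text{ at }(i,j).
\]
Let $q$ be the total deposit at the origin. It has radius $1$ and satisfies (\ref{cons}).

We use two configurations $\ba,\bb$, all of whose arrows belong to the sequence with $j=0$ and $\eta_i=(-1)^i$. In both, $z_i=1$ for $|i|\leq2n$, where $n\geq2$. In $\ba$ we also set $z_i=1$ for the even $i\in[-4n,-2n)$, and in $\bb$ for the odd $i$ in that interval. All other $z_i$ are zero. There is one deposit in row $2$ between any two consecutive $\uparrow$'s, and one in row $-2$ between any two consecutive $\downarrow$'s. Row $0$ has just two deposits. One is at $i=2n$. The other is at $i=-4n-1$ for $\ba$, and at $i=-4n$ for $\bb$.

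Suppose all jumps have length at most $2$. Then row $2$ is fed only by $\uparrow$'s, and row $-2$ only by $\downarrow$'s. The left deposit in row $0$ is fed only by $\uparrow$'s in $\ba$, and only by $\downarrow$'s in $\bb$. Let $\Phi$ be the net mass, originating in row $1$, which crosses the line $i=\frac12$ from left to right. It is the number of $\uparrow$'s with $i\leq0$, minus the mass which that half-plane receives from $\uparrow$'s. So
\[
\Phi(\ba)=(2n+1)-(2n+1)=0,\qquad\Phi(\bb)=(n+1)-n=1 .
\]
But $\Phi$ is a local function, and $\ba,\bb$ agree for $i\geq-2n$. For large $n$ this is a contradiction.

\head{Part 2:} Let $\A_0=\{0,1\}$, and let $\mathsf e_1,\dots,\mathsf e_D$ be the standard basis. Starting from $z^0=\ba$, put
\[
z^j_x=z^{j-1}_x\,z^{j-1}_{x+2\mathsf e_j},\qquad
w^j_x=\bigl(z^{j-1}_{x+2\mathsf e_j}-z^{j-1}_x\bigr)\bigl(z^{j-1}_{x+2\mathsf e_j}-z^{j-1}_{x+\mathsf e_j}\bigr),
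\]
and let $q=z^D_0+\sum_{j=1}^Dw^j_0$. By Example~\ref{226}, $q$ satisfies (\ref{cons}). It depends only on the set $\B$ of vectors in $[-2,2]^D$ with at most one odd coordinate.

A PDR moves every particle of the all-ones configuration by the same vector $v$. By locality, it changes the first moment of the indicator of $[1,n]^D$ by $n^Dv+O(n^{D-1})$. On the other hand, passing from $z^{j-1}$ to $z^j+w^j$ replaces $\{1,\dots,n\}$ by $\{-1\}\cup\{1,\dots,n-1\}$ on each of $n^{D-1}+O(n^{D-2})$ lines in direction $\mathsf e_j$. Hence $v=-(1,\dots,1)$, which lies outside $\B^{(D-1)}$.
\end{proof}

\section{Amenable Groups}\label{S:amen}

\begin{thm}\label{amen}
If $\X$ is amenable, then every PPCA over $\X$ has a PDR.
\end{thm}

The CA acts separately on the cosets of the subgroup generated by $\B$, so we may assume that $\X$ is countable. Identify two local functions $\Omega\to\N$ when an integer transport joins them. The classes $[f]$ form a commutative monoid $\mathcal T$, the {\bf clopen type semigroup} of the shift. We must show that $[p]=[p']$.

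Write $\alpha\leq\beta$ if $\alpha$ is a summand of $\beta$. The monoid $\mathcal T$ has {\bf refinement}: if $\alpha_1+\alpha_2=\beta_1+\beta_2$, there are $\gamma_{ij}$ with $\alpha_i=\gamma_{i1}+\gamma_{i2}$ and $\beta_j=\gamma_{1j}+\gamma_{2j}$. (Sort the particles by origin and destination.) Amenability enters only through the following result.

\begin{thm}[Glasner and Liu \cite{GL}]\label{GL}
In the clopen type semigroup of any action of a countably infinite amenable group on a compact Hausdorff zero-dimensional space, $3\alpha\leq2\beta$ implies $\alpha\leq\beta$.
\end{thm}

This covers finite $\X$ as well: let $\X\times\Z$ act through $\X$.

\begin{lemma}\label{catalyst}
There are $\gamma\in\mathcal T$ and $N\geq1$ with $[p]+\gamma=[p']+\gamma$, \ $\gamma\leq N[p]$ and $\gamma\leq N[p']$.
\end{lemma}

\begin{proof}
Let $h:\X\to\Z$ be nonzero and finitely supported, with sum $0$. Its stabilizer under left translation is finite, and acts freely on the particles of $h^+$ and on those of $h^-$. These are equal in number, so they admit a matching invariant under the stabilizer. Choose one for one $h$ in each translation class, and translate it to the others. Every such $h$ now has a matching, depending equivariantly on $h$.

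For finite $S\subset\X$, let $h_{\ba,S}(y)=c_{y^{-1}S}(\ba y)$, with $\phi(a_y)$ subtracted if $S=\{y\}$. By Lemma~\ref{inter}, each $h_{\ba,S}$ has sum $0$, and $\sum_Sh_{\ba,S}(e)=p'(\ba)-p(\ba)$. Only sets $S\subset\B$ contribute at $e$, and for these $h_{\ba,S}$ is supported in $\B^{(2)}$ and depends locally on $\ba$. So the matchings add up to an integer transport between the two functions $f^\pm(\ba)=\sum_Sh^\pm_{\ba,S}(e)$. Put $\gamma=[f^+]=[f^-]$, and note that $p+f^+=p'+f^-$.

Finally, $f^+$ is bounded and vanishes when no site of $\B$ is occupied. So $\gamma$ is at most a multiple of $[p]$, and $[p]\leq|\B|\,[p']$ by Part 3 of Lemma~\ref{inter}.
\end{proof}

The next lemma is a standard use of refinement; see \cite{Wehrung} for such arguments.

\begin{lemma}\label{refine}
If $\alpha+\gamma=\beta+\gamma$ and $n\geq1$, then $\alpha=\delta+\xi$ and $\beta=\delta+\eta$ for some $\delta,\xi,\eta$ with $\xi+\gamma=\eta+\gamma$ and $n\xi\leq\gamma$.
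\end{lemma}

\begin{proof}
Start from $(\xi_0,\eta_0,\gamma_0)=(\alpha,\beta,\gamma)$. Refining $\xi_k+\gamma_k=\eta_k+\gamma_k$ gives
\[
\xi_k=\delta_k+\xi_{k+1},\qquad\eta_k=\delta_k+\eta_{k+1},\qquad\gamma_k=\xi_{k+1}+\gamma_{k+1}=\eta_{k+1}+\gamma_{k+1}.
\]
Take $\xi=\xi_n$ and $\eta=\eta_n$, and observe that $\gamma=\xi_1+\dots+\xi_n+\gamma_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{amen}]
By refinement, the element $\gamma$ of Lemma~\ref{catalyst} is a finite sum of elements lying below both $[p]$ and $[p']$. We cancel these one at a time. It is thus enough to prove that $\alpha=\beta$ whenever $\alpha+\gamma=\beta+\gamma$ with $\gamma\leq\alpha$ and $\gamma\leq\beta$.

Apply Lemma~\ref{refine} with $n=7$. Since $\gamma\leq\alpha$, we have $\alpha+\xi=\alpha+\eta=\beta+\xi$. Since $7\xi\leq\gamma$, we can write $\alpha=\alpha_0+\xi$ and $\beta=\beta_0+\xi$ with $6\xi\leq\alpha_0$. Then $\alpha_0+2\xi=\beta_0+2\xi$, and Lemma~\ref{refine} with $n=1$ gives
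\[
\alpha_0=\delta'+\xi',\qquad\beta_0=\delta'+\eta',\qquad\xi'+2\xi=\eta'+2\xi,\qquad\xi'\leq2\xi .
\]
Now $3(2\xi)\leq\delta'+2\xi\leq2(\delta'+\xi)$, so $2\xi\leq\delta'+\xi$ by Theorem~\ref{GL}. Hence $\alpha=(\delta'+\xi)+\xi'=(\delta'+\xi)+\eta'=\beta$.
\end{proof}

\section{Free Groups}\label{S:free}

Let $\X$ be free on a finite set $\Sg$, let $\Sg^\pm=\Sg\cup\Sg^{-1}$, and let $V_r$ be the ball of radius $r$ about $e$. The edges $\{x,xs\}$ make $\X$ a tree. (Infinite rank reduces to this case, since $\B$ is finite.)

\begin{thm}\label{free}
Every PPCA over $\X$ with neighbourhood $\B=V_r$ has a strict PDR.
\end{thm}

The method is an integer-valued form of round elimination, a technique from distributed computing \cite{Brandt}. A {\bf budget} is a family $m=(m_s)_{s\in\Sg^\pm}$ of local functions $\Omega\to\Z$ such that, for all $\ba$ and $s$,
\[
\text{\bf(B1)}\quad p(\ba)-\sum_sm_s(\ba)\geq0,\qquad\qquad
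\text{\bf(B2)}\quad m_s(\ba)+m_{s^{-1}}(\ba s)\geq0 .
\]
Think of $m_s$ as the net number of particles moved from $e$ to the midpoint of $\{e,s\}$. Then (B1) counts the particles now at $e$, and (B2) counts those at the midpoint. Budgets are ordered pointwise.

For $k\geq0$ put $W_{2k}(s)=V_k\cap sV_k$ and $W_{2k+1}(s)=V_k$. These sets increase from $W_0(s)=\emptyset$ and exhaust $\X$. A budget has {\bf level} $n$ if each $m_s$ depends only on $W_n(s)$. In that case, if $n\geq1$, define $(\rho_nm)_s$ by letting the states on $W_n(s)\setminus W_{n-1}(s)$ vary, and taking the maximum of $m_s$ if $n$ is even and the minimum if $n$ is odd. Clearly $\rho_n$ preserves order and fixes $0$. Also $\rho_nm\geq m$ for even $n$, and $\rho_nm\leq m$ for odd $n$.

\begin{lemma}\label{elim}
If $m$ is a budget of level $n\geq1$, then $\rho_nm$ is a budget of level $n-1$. A budget of level $0$ is constant, with $m_s+m_{s^{-1}}=0$ for all $s$.
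\end{lemma}

\begin{proof}
Let $n=2k$, so that only (B1) needs checking. The set $W_n(s)\setminus W_{n-1}(s)$ consists of the reduced words of length $k$ beginning with $s$. These sites affect neither $p$ nor $m_{s'}$ for $s'\neq s$. So all the maxima are attained in one configuration, where (B1) holds for $m$.

Let $n=2k+1$, so that only (B2) needs checking. Its two terms depend on $\ba|_{V_k}$ and $\ba|_{sV_k}$, and are minimized over $V_k\setminus sV_k$ and $sV_k\setminus V_k$ respectively. Again both extremes are attained in one configuration.

At level $0$, applying (B1) with $a_e=o$ gives $\sum_sm_s\leq0$, which forces equality in (B2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
Let $T_s$ be the set of reduced words beginning with $s$. As in \cite{Pivato}, define the flux of a finite configuration by
\[
m_s(\ba)=\sum_{y\in T_s}\bigl(p'(\ba y)-p(\ba y)\bigr)=-\sum_{y\notin T_s}\bigl(p'(\ba y)-p(\ba y)\bigr).
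\]
The first expression depends only on $T_s\cup sV_r$, and the second only on $(\X\setminus T_s)\cup V_r$. Splicing configurations shows that $m_s$ depends only on the intersection $V_r\cap sV_r$, so it extends to a local function on $\Omega$. The left side of (B1) is $p'$, and that of (B2) is $0$. Thus $m^{2r}=m$ is a budget of level $2r$. Setting $m^{n-1}=\rho_nm^n$ gives budgets
\[
m^0\leq m^1\geq m^2\leq\dots\geq m^{2r}.
\]
By Lemma~\ref{elim}, $m^0$ describes the distribution $p$, with empty midpoints. At stage $n=1,\dots,2r$, move $|m^n_s-m^{n-1}_s|(\ba x)$ particles between each site $x$ and the midpoint of $\{x,xs\}$, away from $x$ if $n$ is odd and towards $x$ if $n$ is even. By (B1) and (B2), enough particles are available. To decide which ones move, keep a queue at each site and midpoint, and treat arrivals and departures in a fixed order of $\Sg^\pm$.

The final distribution is $p'$. A particle starting at $e$ makes at most $2r$ half-steps, so it ends in $V_r$. Its route is determined by the values $p(\ba x)$ and $m^n_s(\ba x)$ for $x\in V_r$, hence by $\ba|_{V_{2r}}$.
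\end{proof}

Now suppose that a state $1\in\A$ has mass $1$, and let $\one$ be the constant configuration with that state. Over any group, an integer transport $d$ starting from $p$ has $d_g(\one)=1$ for exactly one $g$. Call this $g$ the {\bf drift} of $d$. Drifts multiply under composition and invert under reversal. Over a free group the drift is rigid as an element of the group itself, and not merely of its abelianization.

\begin{prop}\label{rigid}
Over a free group $\X$, any two integer transports from $p$ to the same function have the same drift.
\end{prop}

\begin{proof}
It suffices to show that an integer transport from $p$ to $p$ has drift $w=e$. Let each particle follow the geodesic to its destination at unit speed and then rest, so that all have arrived by some integer time $N$. For $0\leq i\leq2N$, let $m^i_s$ be the net number of particles which have passed from $e$ to the midpoint of $\{e,s\}$ by time $i/2$. Each $m^i$ is a budget, consecutive ones are comparable, and $m^0=0$. In a finite configuration, the branch $T_s$ ends with as many particles as it began with. So $m^{2N}=0$ on finite configurations, and hence everywhere by locality.

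Let $\Gamma\subset\R^\Sg$ be the grid graph with vertex set $\Z^\Sg$. To a budget $m$ associate
\[
\mathsf{box}(m)=\prod_{s\in\Sg}\bigl[-m_{s^{-1}}(\one),\ m_s(\one)\bigr].
\]
By (B1) and (B2), its side lengths are nonnegative integers with sum at most $p(\one)=1$. So it is a vertex or an edge of $\Gamma$. Larger budgets have larger boxes. Hence a sequence of budgets from $0$ to $0$, with consecutive terms comparable, defines a based loop in $\Gamma$: join the centres of consecutive boxes. The loop of $(m^i)$ spells the reduced word $w$ and then rests.

Choose $n$ so that every $m^i$ has level $n$, and apply $\rho_n$ to the whole sequence. Among $m^i,m^{i+1},\rho_nm^i,\rho_nm^{i+1}$ there is a greatest element, whose box contains all four centres. So the straight-line homotopy from the old loop to the new one stays in $\Gamma$, and it fixes the base point. Repeat down to level $0$. There all boxes are points, by Lemma~\ref{elim}, so the loop is constant. A null-homotopic edge loop without backtracking in a graph is trivial. Hence $w=e$.
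\end{proof}

\section{An Automaton with No Displacement Rule}\label{S:none}

Let $\F_2$ be the free group on $s,t$.

\begin{thm}\label{none}
Suppose $\X$ contains $\F_2\times\F_2$. Let $\A=\{0,1,2,3\}$ and $\phi(a)=a$. Then some CA on $\A^\X$ conserves $\phi$ but has no PDR.
\end{thm}

Define $\kappa:\F_2\to\mathrm{Sym}(3)$ by $\kappa(s)=(1\,2)$ and $\kappa(t)=(2\,3)$, and let
\[
\G=\{(x,y)\in\F_2\times\F_2:\ \kappa(x)=\kappa(y)\}.
\]
It is enough to treat $\X=\G$. Indeed, a PPCA over $\G$ can be run on each coset of $\G$ in a larger group. Any PDR for the result, restricted to configurations vanishing off $\G$, is a PDR over $\G$.

So let $\Omega=\A^\G$. Both projections $\pi_1,\pi_2:\G\to\F_2$ are onto. Let $Z_i\subset\Omega$ be the set of configurations which factor through $\pi_i$. It is a closed invariant copy of $\A^{\F_2}$ containing $\one$, and $\G$ acts on it through $\pi_i$.

\begin{prop}\label{build}
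There is a local function $p':\Omega\to\{0,1,2,3\}$ satisfying (\ref{cons}) such that:
\begin{enumerate}
\item on $Z_1=\A^{\F_2}$, some integer transport from $p$ to $p'$ has drift $sts^{-1}t^{-1}$;
\item on $Z_2$, $p'=p$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{none}]
Put $\CA(\ba)_x=p'(\ba x)$. Suppose $d$ is a PDR, with drift $(w_1,w_2)\in\G$. On $Z_i$, the functions $\sum_{\pi_i(h)=g}d_h$, for $g\in\F_2$, form an integer transport from $p$ to $p'$ with drift $w_i$. By Proposition~\ref{rigid}, $w_1=sts^{-1}t^{-1}$ and $w_2=e$. But then $\kappa(w_1)\neq\kappa(w_2)$.
\end{proof}

We build $p'$ from two unit flows, one along $s$-lines and one along $t$-lines. A site where a flow starts must give up a particle, so trouble arises where both flows start. We avoid this on $Z_1$ by design. Elsewhere we use the two commuting factors to find a spare particle nearby.

\begin{proof}[Proof of Proposition~\ref{build}]
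Write $s,t$ also for $(s,s),(t,t)\in\G$. The normal subgroup $K=\ker\pi_1=\{e\}\times\ker\kappa$ is finitely generated, and $Z_1$ is its set of fixed points. The element $u=(t^2,e)\in\G$ commutes with $K$. Fix a finite symmetric generating set $\Delta\ni e$ of $K$, and put
\[
E=\Delta s^{-1}\Delta s\subset K,\qquad n=|E|,\qquad L=n(n+1),\qquad O=\{\ba:a_e=1\}.
\]
For a clopen set $U$, write $\partial_gU=1_{Ug}-1_U$. This is the change in mass caused by moving one particle from $x$ to $xg$ whenever $\ba x\in U$.

\head{Step 1:} (\emph{The rule on $Z_1$.})
For $\ba\in Z_1=\A^{\F_2}$, let $\dep(\ba)\leq\infty$ be the least length of a word $x$ with $a_x\neq1$. Shifting by a generator changes it by at most $1$. Define clopen subsets of $Z_1$ by
\[
U_j=\{\dep\geq10jL\}\quad(j=1,3),\qquad U_j=\bigcup_{0\leq i<2L}\{\dep\geq10jL\}\,t^i\quad(j=2,4).
\]
Thus $\{\dep\geq10jL\}\subset U_j\subset\{\dep>10jL-2L\}$. Call $\{|\dep-10jL|\leq2L\}$ the $j$th {\bf layer}. The functions $\partial_sU_1$, $\partial_tU_2$, $\partial_sU_3$, $\partial_tU_4$ are supported in layers $1,2,3,4$ respectively.

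In succession, move the particles on $U_1$ by $s$, those on $U_2$ by $t$, those on $U_3s$ by $s^{-1}$, and those on $U_4t$ by $t^{-1}$. Each of these sets lies deeper than the layers already disturbed, so it carries exactly one particle per site when its turn comes. With $P^0=U_1\setminus U_3$ and $Q^0=U_2\setminus U_4$, we have obtained an integer transport of drift $sts^{-1}t^{-1}$ from $p$ to
\begin{equation}\label{target}
p+\partial_sP^0+\partial_tQ^0 .
\end{equation}

We record two facts. First, at most one of any $2L$ consecutive terms of a sequence $(\ba t^i)_{i\in\Z}$ lies in
\[
Q^0\setminus Q^0t=(U_2\setminus U_2t)\cup(U_4t\setminus U_4).
\]
This is because those terms cannot meet both layer $2$ and layer $4$, and the sequence visits $U_2$ and $U_4$ in runs of length at least $2L$.

Second, $P^0$ and $Q^0$ miss $Z_2$. A configuration in $Z_1\cap Z_2$ factors through $\mathrm{Sym}(3)$, so if its depth exceeds $3$ it equals $\one$, which lies in neither set.

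\head{Step 2:} (\emph{Extension to $\Omega$.})
A clopen subset of $Z_1$ lying in an open set $W\subset\Omega$ is the trace on $Z_1$ of a clopen subset of $\Omega$ contained in $W$. Choose a clopen $Q\subset(O\cap Ot^{-1})\setminus Z_2$ with trace $Q^0$, and let $T=Q\setminus Qt$. Consider this clopen condition on $\ba$:
\begin{quote}
$(*)$ \ For each $k\in EE^{-1}$, we have $\ba ku^i\in O$ for all $0\leq i<L$, and $\ba ku^i\in T$ for at most one such $i$.
\end{quote}
It holds on $P^0$ by Step 1, since there $\ba ku^i=\ba t^{2i}$. So we can choose a clopen $P_1\subset(O\cap Os^{-1})\setminus Z_2$, with trace $P^0$, on which $(*)$ holds. Let $S_1=P_1\setminus P_1s$, and note that $S_1\cap S_1s=\emptyset$. Within $Z_1$, the set $S_1$ lies in layers $1$ and $3$, and $T$ lies in layers $2$ and $4$. Hence the compact set
\[
Y=\bigcup_{0\leq i<L}\bigl((S_1\cup S_1s)\cap T\bigr)u^i
\]
misses $Z_1$.

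\head{Step 3:} (\emph{Staggering the starts of the $s$-flow.})
No point of $Y$ is fixed by all of $\Delta$. By compactness, there is a finite clopen partition of $\Omega$ such that each $\ba\in Y$ lies in a different cell from some $\ba k$ with $k\in\Delta$. Form a graph on $\Omega$ by joining $\ba$ to $\ba k$, for $k\in\Delta$, whenever they lie in different cells. Going through the cells in order, greedily select a maximal independent set $C$. It is clopen, and for each $\ba\in Y$ there is $k\in\Delta$ such that exactly one of $\ba,\ba k$ lies in $C$. (This is a weak colouring in the sense of \cite{NS}.) Put
\[
I=\{\ba\in S_1\cap C:\ \ba k\in S_1\setminus C\text{ for some }k\in\Delta\},\qquad P=P_1\setminus I,\qquad S=P\setminus Ps .
\]
Since $K$ fixes $Z_1$ pointwise, $I$ misses $Z_1$, so $P$ still has trace $P^0$. Also $S\subset(S_1\setminus I)\cup Is$.

\head{Claim 1:} {\sl For each $\ba\in Y$ there is $k\in E$ with $\ba k\notin S$.}
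\smallskip

Choose $k\in\Delta$ with exactly one of $\ba,\ba k$ in $C$. Since $e,k\in E$, we may suppose both lie in $S$. They cannot both lie in $S_1\setminus I$, by the definition of $I$. So $\ba k_1=\bb s$ for some $k_1\in\{e,k\}$ and $\bb\in I$. Take $k_2\in\Delta$ with $\bb k_2\in S_1\setminus C$. Then $\ba k_1s^{-1}k_2s=\bb k_2s$ lies in $S_1s\setminus Is$, which is disjoint from $S$. This proves Claim 1.

\head{Step 4:} (\emph{Finding spare particles.})
Let $M=S\cap T$, where both flows start, and $H=O\setminus(S\cup T)$. Note that $M\subset P_1$, and $Mu^i\subset Y$ for $0\leq i<L$.

\head{Claim 2:} {\sl There is an integer transport from $1_M$ to $1_{M'}$, for some clopen $M'\subset H$.}
\smallskip

Let $\ba\in M$. By Claim 1, for each $0\leq i<L$ there is $k_i\in E$ with $\ba k_iu^i=\ba u^ik_i\notin S$. Some $k\in E$ occurs at least $n+1$ times among the $k_i$. By $(*)$, we then have $\ba ku^i\in H$ for at least $n$ of these indices. Let $k(\ba)$ be the first element of $E$, in a fixed order, such that $\ba\,k(\ba)u^i\in H$ for at least $n$ indices $0\leq i<L$.

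Fix a configuration $\bc$, and call a site $x$ {\bf spare} if $\bc x\in H$. From each $x$ with $\bc x\in M$, send a token to $y=xk$, where $k=k(\bc x)$. The {\bf track} $y,yu,\dots,yu^{L-1}$ of this token contains at least $n$ spare sites. It holds at most $n$ tokens. For a token at $yu^i$ came from $xkk'^{-1}u^i$ for some $k'\in E$, so that $\bc xkk'^{-1}u^i\in T$; and by $(*)$ at $\bc x$, each $k'$ allows at most one $i$.

Now perform rounds $0,\dots,L-1$. In each round, every spare site which holds a moving token and has not yet captured one does so, breaking ties by the order on $E$. Then all uncaptured tokens advance by $u$. Suppose the token starting at $y$ is never captured. Then each spare site $yu^i$ on its track captured another token in some round $j\leq i$, and that token started at $yu^{i-j}$. So the track initially held at least $n+1$ tokens, a contradiction.

Thus all tokens are captured, at distinct spare sites. The procedure is local and shift-equivariant. Claim 2 follows, with $M'$ the set of configurations in which $e$ captures a token.

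\medskip
Finally, define
\[
p'=p+\partial_sP+\partial_tQ+1_M-1_{M'} .
\]
The sets $P,Ps,Q,Qt,M,M'$ all lie in $O$. So $p'=p$ off $O$, while on $O$,
\[
p'=\bigl(1-1_{S\cup T}-1_{M'}\bigr)+1_{Ps\setminus P}+1_{Qt\setminus Q}\ \in\ \{0,1,2,3\}.
\]
Each of $\partial_sP$, $\partial_tQ$ and $1_M-1_{M'}$ sums to zero over the sites of a finite configuration, so (\ref{cons}) holds. The set $M$ misses the invariant sets $Z_1$ and $Z_2$, and therefore so does $M'$. Hence $p'$ equals (\ref{target}) on $Z_1$, and equals $p$ on $Z_2$.
\end{proof}

\section{Conclusion}

For a divisible conserved quantity, \S\ref{S:three} and \S\ref{S:lower} settle the displacement problem over all groups, with optimal universal speed $3$. For whole particles the answer depends on the group. It is positive for amenable groups and free groups (\S\ref{S:amen}, \S\ref{S:free}), and negative for every group containing $\F_2\times\F_2$, such as $SL_4(\Z)$ (\S\ref{S:none}).

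These results stop short of a classification of groups. Does every PPCA over $\F_2\times\Z$, or over a surface group, have a PDR? We have also not determined the best speed for whole particles when $\B$ is a cube in $\Z^D$. Proposition~\ref{lower} shows that it is at least $3$ for $D\geq2$, but the proof of Theorem~\ref{amen} gives no explicit upper bound. Is it exactly $3$ in the plane?

\end{document}
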